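\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcX}{\mathcal X}
\newcommand{\sK}{\mathsf K}
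\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\pp}{\mathsf p}
\newcommand{\tH}{\widetilde H}

\title{Rigidity and positivity for $(q,t)$-tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali, Bonzom and Dołęga characterized the $(q,t)$-tau function by an infinite system of differential equations, one for each $\ell\geq1$, built from path operators. We determine all the subsystems that characterize it: they are those with at least two equations and whose indices have greatest common divisor $1$. In particular, any two equations with coprime indices suffice.

We also put the system in solved form, with commuting path operators. We deduce that, for $q=1+(1+b)\gamma$, $t^{-1}=1+\gamma$ and polynomial weights without constant term, the normalized coefficients of the logarithm of the tau function are polynomials in $b$ and $\gamma$ with nonnegative integer coefficients. This lifts the positivity theorem of Chapuy and Dołęga from Jack to Macdonald polynomials. It also proves the positivity predicted by the Macdonald $b$-conjecture of Ben Dali and D'Adderio when one of the three alphabets is principally specialized.
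\end{abstract}

\maketitle

\section{Introduction}

Weighted Hurwitz numbers are the coefficients of the logarithm of a sum of products of two Schur functions. Chapuy and Dołęga \cite{CD} replaced the Schur functions by Jack polynomials of parameter $1+b$, and showed that the coefficients become polynomials in $b$ with nonnegative coefficients. Their proof rests on \emph{decomposition equations}, which express the derivatives of the series in one alphabet through operators acting on the other. With three alphabets, positivity is the $b$-conjecture of Goulden and Jackson \cite{GJ}; see \cite{Mo} for recent progress on it.

Ben Dali, Bonzom and Dołęga \cite{BBD} introduced the Macdonald version of the two-alphabet series, called the $(q,t)$-tau function. Their main theorem characterizes it by infinitely many equations, in which path operators act on both alphabets. (For hypergeometric series in finitely many variables, characterizations by other equations are given in \cite{CS,Ch}.) On the side of positivity, Ben Dali and D'Adderio \cite{BD} proposed a Macdonald version of the $b$-conjecture. This paper contains three results.

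\begin{enumerate}
\item We find exactly which sets of equations of \cite{BBD} characterize the $(q,t)$-tau function. Two equations with coprime indices always do, and a single equation never does.
\item We give decomposition equations for the $(q,t)$-tau function, for an arbitrary weight, and we integrate them.
\item We use these equations to prove a Macdonald analogue of the positivity theorem of \cite{CD}.
\end{enumerate}

\subsection{Path operators and weights}

Let $\Lambda$ be the algebra of symmetric functions in $X$ over $\QQ(q,t)$. We use plethystic notation, with $\Omega[A]=\sum_{n\geq0} h_n[A]$, and we set $M=(1-q)(1-t)$ and $\kappa=qt$. The operators $D_k$ of \cite{GHT} are given by
\[
D(x)f[X]=\sum_{k\in\ZZ}x^kD_kf[X]=\Omega[-xX]\,f[X+M/x].
\]
For $\beta\in\ZZ^m$, the path operator $\mcR_\beta$ is a sum over alternating lattice paths. Grouping the paths by the heights $j_i$ of their valleys gives the following formula \cite[Proposition~2.2]{BBD}, which may serve as a definition:
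\begin{equation}\label{eq:R}
\mcR_\beta=\sum_{\substack{j_1,\dots,j_{m-1}\geq0\\ j_0=j_m=0}}
\kappa^{j_1+\dots+j_{m-1}}D_{\beta_1+j_1-j_0}\cdots D_{\beta_m+j_m-j_{m-1}}.
\end{equation}
We record heights with a variable $w$ of degree $1$. Let $\pi\colon\Lambda[w]\to\Lambda$ be the evaluation at $w=0$, and define a degree-preserving operator $L$ on $\Lambda[w]$ by
\[
L(w^kf)=\sum_{j\geq0}\kappa^jw^jD_{k-j}f,\qquad f\in\Lambda .
\]
Then \eqref{eq:R} reads $\mcR_\beta=\pi Lw^{\beta_1}Lw^{\beta_2}\cdots Lw^{\beta_m}|_\Lambda$. The reparametrized operators of \cite[Section~3.4]{BBD} are the same words, indexed by the exponents of $L$:
\[
\mcQ_{(r_1,\dots,r_\ell)}=\pi L\,wL^{r_1}\,wL^{r_2}\cdots wL^{r_\ell}\big|_\Lambda .
\]

Fix a commutative $\QQ(q,t)$-algebra $\KK$ and write $\Lambda^\KK=\KK\otimes\Lambda$. A \emph{weight} is any function $\hbar\mapsto F(\hbar)$ from $\{q^it^j:i,j\geq0\}$ to $\KK$. The operator $L$ is diagonalizable with eigenvalues in this set (Proposition~\ref{prop:spectrum}). For weights $F_1,\dots,F_\ell,F$ we can therefore define operators of degree $\ell$ on $\Lambda^\KK$ by
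\[
\mcQ[F_1,\dots,F_\ell]:=\pi L\,wF_1(L)\cdots wF_\ell(L)\big|_{\Lambda^\KK},
\qquad \A_F^{(\ell)}:=\mcQ[F,\dots,F].
\]
If $F=\sum_ra_r\hbar^r$, then $\A_F^{(\ell)}=\sum a_{r_1}\cdots a_{r_\ell}\mcQ_{(r_1,\dots,r_\ell)}$ is the operator so denoted in \cite{BBD}.

\subsection{Characterizing the \texorpdfstring{$(q,t)$}{(q,t)}-tau function}

For a cell $c=(i,j)$ let $\chi(c)=q^{j-1}t^{i-1}$. For a weight $G$ and a partition $\lambda$ let $G(\lambda)=\prod_{c\in\lambda}G(\chi(c))$. The $(q,t)$-tau function is
\[
\tau_G(z,X,Y)=\sum_\lambda z^{|\lambda|}G(\lambda)\frac{\tH_\lambda[X]\tH_\lambda[Y]}{\langle\tH_\lambda,\tH_\lambda\rangle_*},
\]
where the $\tH_\lambda$ are the modified Macdonald polynomials and $\langle p_\mu,p_\nu\rangle_*=\delta_{\mu\nu}z_\mu p_\mu[-M]$. A star on an operator denotes its adjoint for this scalar product. Given weights $G_1,G_2$, consider the equations
\begin{equation*}
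z^\ell\A^{(\ell)}_{G_1}(X)\,\Phi=\big(\A^{(\ell)}_{G_2}(Y)\big)^*\,\Phi \tag{$\mathrm E_\ell$}
\end{equation*}
in the unknown $\Phi\in(\Lambda^\KK_X\otimes_\KK\Lambda^\KK_Y)[[z]]$. We call $\Phi$ \emph{normalized} if $[z^0]\Phi=1$ and each $[z^n]\Phi$ is homogeneous of degree $n$ in $X$ and in $Y$. When $G_1,G_2$ are generic power series with constant term $1$, \cite[Theorem~1.9]{BBD} characterizes $\tau_{G_1/G_2}$ by the whole system $(\mathrm E_\ell)_{\ell\geq1}$. Our main theorem is the optimal form of this statement.

\begin{thm}\label{thm:main}
Let $G_1,G_2$ be weights with invertible values, let $G=G_1/G_2$, and let $S\subseteq\ZZ_{>0}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $S$ has at least two elements and $\gcd(S)=1$.
\item[(b)] The solutions of $(\mathrm E_\ell)_{\ell\in S}$ are exactly the series $\varphi(z)\tau_G$ with $\varphi\in\KK[[z]]$.
\item[(c)] $\tau_G$ is the only normalized solution of $(\mathrm E_\ell)_{\ell\in S}$.
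\end{enumerate}
\end{thm}

\begin{rmk}
The equations are $\KK[[z]]$-linear, so the factor $\varphi(z)$ is unavoidable. For the same reason, the condition $[z^0]\Phi=1$ in \cite[Theorem~1.9]{BBD} must be read together with the homogeneity required above.
\end{rmk}

The uniqueness proof in \cite{BBD} is a recursion on the degree, based on the fact that the operators $\A_F^{(\ell)}$ generate $\Lambda^\KK$ from $1$. This fails as soon as $1\notin S$. For $S=\{100,101\}$, say, the term of degree $1$ of $\Phi$ is forced only by compatibility conditions in high degree. Our proof is accordingly asymptotic, and has two steps.
\begin{itemize}
\item We reduce the theorem to the claim that only scalars commute with $(D_\ell)_{\ell\in S}$.
\item We show that the algebra generated by these operators is asymptotically as large as possible on each finite-dimensional subspace of $\Lambda$. This uses a degeneration to Virasoro operators and the shape of a typical large partition.
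\end{itemize}

\subsection{Decomposition equations}

For any weight $G$, define
\begin{equation}\label{eq:B}
\B_G^{(\ell)}:=\sum_{i=1}^\ell\kappa^{\ell-i}\,
\mcQ[\underbrace{G,\dots,G}_{i-1},G/\hbar,\underbrace{G,\dots,G}_{\ell-i}].
\end{equation}
If $G=\sum_{r\geq1}a_r\hbar^r$, this is a combination of path operators with coefficients in $\NN[qt,a_1,a_2,\dots]$.

\begin{thm}\label{thm:flows}
For any weight $G$, the operators $\B_G^{(\ell)}$ commute with each other, and
\begin{equation}\label{eq:flows}
\ell(1-q^\ell)(1-t^\ell)\frac{\partial\tau_G}{\partial p_\ell[Y]}=z^\ell\B_G^{(\ell)}(X)\,\tau_G\qquad(\ell\geq1).
\end{equation}
Moreover,
\[
\tau_G=\exp\Big(\sum_{\ell\geq1}\frac{z^\ell p_\ell[Y]}{\ell(1-q^\ell)(1-t^\ell)}\B_G^{(\ell)}(X)\Big)\cdot1 .
\]
\end{thm}

These are $(q,t)$-analogues of the decomposition equations of \cite{CD}. The sum \eqref{eq:B} is modelled on Negut's formula for the power-sum generators of the shuffle algebra \cite{Ne}. We give a direct proof that does not use that algebra.

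\subsection{Positivity}\label{ssec:pos}

We use the change of parameters of \cite{BD}:
\[
q=1+(1+b)\gamma,\qquad s:=t^{-1}=1+\gamma .
\]
Let $g(x)=g_0+g_1x+\dots+g_dx^d$ have indeterminate coefficients, and take
\begin{equation}\label{eq:G}
G(\hbar)=\hbar\;g\Big(\frac{\hbar-1}{\gamma}\Big).
\end{equation}
This is the general polynomial weight without constant term. As $\gamma\to0$, the value $G(\chi(c))$ tends to $g$ evaluated at the Jack content $(1+b)(j-1)-(i-1)$ of $c=(i,j)$. Define coefficients $H_{\mu,\nu}$ by
\begin{equation}\label{eq:H}
\log\tau_G=\sum_{n\geq1}(sz)^n\sum_{\mu,\nu\vdash n}
\frac{H_{\mu,\nu}}{(-\gamma)^{\ell(\mu)+\ell(\nu)}}\,\frac{p_\mu[X]p_\nu[Y]}{z_\mu z_\nu},
\end{equation}
and write $[k]_q=1+q+\dots+q^{k-1}$.

\begin{thm}\label{thm:pos}
Let $\mu,\nu\vdash n$, and let $k$ be a part of $\mu$ or of $\nu$. Then
\[
(1+\gamma)^{(d+1)\binom n2}\,(1+b)\,[k]_q[k]_s\,H_{\mu,\nu}\ \in\ \NN[b,\gamma,g_0,\dots,g_d].
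\]
\end{thm}

\begin{exe}
For $d=1$ and $n=2$ one finds
\begin{align*}
s^2(1+b)H_{(1,1),(1,1)}&=\gamma^2s\,g_0^2+\gamma(1+s+qs)\,g_0g_1,\\
s^2(1+b)H_{(2),(1,1)}&=\gamma s\,g_0^2+\big(1+(1+b)\gamma s\big)g_0g_1,\\
s^2(1+b)[2]_q[2]_sH_{(2),(2)}&=s\big(1+q+(1+b)\gamma s\big)g_0^2\\
&\quad+\big(2b+(1+b)\gamma+(1+b)^2\gamma s(1+s)\big)g_0g_1 .
\end{align*}
\end{exe}

To compare with earlier work, let $J_\lambda=J_\lambda[X;q,s]$ be the integral Macdonald polynomials and $j_\lambda$ their squared norms \cite[Chapter~VI]{Mac}. Set
\[
Z_G=\sum_\lambda z^{|\lambda|}G(\lambda)\frac{J_\lambda[X]J_\lambda[Y]}{j_\lambda}.
\]

\begin{cor}\label{cor:pos}
For $G$ as in \eqref{eq:G} and all $\mu,\nu\vdash n$,
\[
(1+\gamma)^{(d+1)\binom n2}(1+b)[n]_q\,z_\mu z_\nu\,\big[z^np_\mu[X]p_\nu[Y]\big]\log Z_G\ \in\ \NN[b,\gamma,g_0,\dots,g_d].
\]
\end{cor}

At $\gamma=0$ this is the $b$-positivity of weighted Hurwitz numbers proved in \cite{CD}, where these numbers also receive an interpretation in terms of maps. The Macdonald $b$-conjecture \cite[Conjecture~8]{BD} predicts positivity in $b$ and $\gamma$ for the logarithm of
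\[
\sum_\lambda z^{|\lambda|}s^{-2n(\lambda)}q^{n(\lambda')}\frac{J_\lambda[X]J_\lambda[Y]J_\lambda[Z]}{(1-s)^{|\lambda|}j_\lambda},
\qquad n(\lambda)=\sum_i(i-1)\lambda_i .
\]
For $Z=1+s+\dots+s^{N-1}$ we have $J_\lambda[Z]=s^{n(\lambda)}\prod_{c\in\lambda}(1-s^N\chi(c))$ by \cite[VI~(8.8)]{Mac}. The series then becomes $Z_G$ with $g(x)=[N]_s+s^Nx$. So Corollary~\ref{cor:pos} proves the predicted positivity for every such $Z$. We do not prove the conjecture for a general third alphabet, and we do not know whether the factor $\hbar$ in \eqref{eq:G}, which is also present in the conjecture, can be dropped.

\subsection{Outline of the paper}

Section~\ref{sec:lax} collects the properties of $L$ that we need. Section~\ref{sec:eq} proves Theorem~\ref{thm:flows} and reduces Theorem~\ref{thm:main} to a statement about commutants, which is established in Section~\ref{sec:comm}. Theorem~\ref{thm:pos} and Corollary~\ref{cor:pos} are proved in Section~\ref{sec:pos}.

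\section{Path operators and the Lax operator}\label{sec:lax}

The operator $L$ is a version of the Lax operator of Nazarov and Sklyanin \cite{NS}. The description of the spectrum of that operator by addable cells is due to Mickler and Moll in the Jack case \cite{MM} and to Mickler in the Macdonald case \cite{Mi}. A factorization of Negut's operators similar to the one we gave for $\mcR_\beta$ appears in \cite{DIIP}, and identities of the type of Lemma~\ref{lem:comm} and Proposition~\ref{prop:conj} appear in \cite{Ne,BHMPS,BBD}. We include short proofs in our conventions.

\subsection{Preliminaries}

We use the following standard facts \cite{GHT,Mac}.
\begin{itemize}
\item The operator $\Delta:=(1-D_0)/M$ satisfies $\Delta\tH_\lambda=B_\lambda\tH_\lambda$, where $B_\lambda=\sum_{c\in\lambda}\chi(c)$. These eigenvalues are pairwise distinct.
\item If $c$ is an addable cell of $\lambda$, the coefficient of $\tH_{\lambda+c}$ in $e_1\tH_\lambda$ is nonzero \cite[VI~(6.24)]{Mac}.
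\item The $\tH_\lambda$ are orthogonal for $\langle\cdot,\cdot\rangle_*$. Hence, if $\Pi_G\tH_\lambda:=G(\lambda)\tH_\lambda$, then
\begin{equation}\label{eq:cauchy}
\tau_G=\Pi_G(X)\,\Omega[-zXY/M].
\end{equation}
\item With $u=y/x$, and expanding in powers of $u$,
\begin{equation}\label{eq:normal}
D(x)D(y)=\frac{(1-u)(1-\kappa u)}{(1-qu)(1-tu)}\,N(x,y),
\end{equation}
where $N(x,y)f=\Omega[-(x+y)X]f[X+M/x+M/y]$ is symmetric in $x$ and $y$.
\end{itemize}
The definition of $D(x)$ gives $[D(x),e_1]=(M/x)D(x)$, so that $D_1=[e_1,\Delta]$. We write $a_+=\max(a,0)$.

\begin{lem}\label{lem:comm}
For all $m,n\in\ZZ$,
\[
-\frac1M[D_m,D_n]=\sum_{r\in\ZZ}\frac{\kappa^{(r-n)_+}-\kappa^{(r-m)_+}}{1-\kappa}D_rD_{m+n-r}.
\]
\end{lem}

\begin{proof}
Both sides are antisymmetric, so assume $m\leq n$. Let $C_{i,j}$ be the coefficient of $x^iy^j$ in $N(x,y)/((1-qu)(1-tu))$. Since $(1-u)(1-\kappa u)=(1-qu)(1-tu)-Mu$, equation \eqref{eq:normal} gives
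\[
D_iD_j=[x^iy^j]N(x,y)-MC_{i+1,j-1}.
\]
Dividing \eqref{eq:normal} by $1-\kappa u$ gives $\sum_{h\geq0}\kappa^hD_{i+h}D_{j-h}=C_{i,j}-C_{i+1,j-1}$. Therefore
\[
-\frac1M[D_m,D_n]=C_{m+1,n-1}-C_{n+1,m-1}=\sum_{i=m+1}^n\sum_{r\geq i}\kappa^{r-i}D_rD_{m+n-r}.
\]
Summing over $i$ at fixed $r$ gives the formula.
\end{proof}

\subsection{Spectral decomposition}

\begin{prop}\label{prop:spectrum}
There is a decomposition $\Lambda[w]=\bigoplus_\lambda V_\lambda$, with $V_\lambda$ homogeneous of degree $|\lambda|$, such that:
\begin{enumerate}
\item[(i)] $V_\lambda$ contains $\tH_\lambda$, and $\pi V_\lambda$ is spanned by $\tH_\lambda$;
\item[(ii)] $V_\lambda$ has a basis $(v_{\lambda,c})$, indexed by the addable cells of $\lambda$, with $Lv_{\lambda,c}=\chi(c)v_{\lambda,c}$;
\item[(iii)] $wv_{\lambda,c}\in V_{\lambda+c}$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $\Delta$ to an operator $\widehat\Delta$ on $\Lambda[w]$ by the rule
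\begin{equation}\label{eq:Deltaw}
\widehat\Delta\,w=w(\widehat\Delta+L).
\end{equation}
Clearly $\pi\widehat\Delta=\Delta\pi$. We first show that $\widehat\Delta$ commutes with $L$. For an operator $O$ on $\Lambda[w]$, define operators $O_{jk}$ on $\Lambda$ by $O(w^kf)=\sum_jw^jO_{jk}f$. Then $L_{jk}=\kappa^jD_{k-j}$. From $\widehat\Delta w^kf=w^k\Delta f+\sum_{i=1}^kw^iLw^{k-i}f$ we get
\[
\widehat\Delta_{jk}=\delta_{jk}\Delta+\frac{\kappa^{(j-k)_+}D_{k-j}-L_{jk}}{1-\kappa}.
\]
Since $(j-i)_++i=j+(i-j)_+$, it follows that
\[
\kappa^{-j}[\widehat\Delta,L]_{jk}=[\Delta,D_{k-j}]+\sum_{i\geq0}\frac{\kappa^{(i-j)_+}-\kappa^{(i-k)_+}}{1-\kappa}D_{i-j}D_{k-i}.
\]
The summand vanishes for $i<0$. Lemma~\ref{lem:comm} with $(m,n)=(0,k-j)$ and $r=i-j$ thus shows that the right-hand side is zero.

We now construct $V_\lambda$ and its basis by induction on $n=|\lambda|$. The degree $n$ part of $\Lambda[w]$ has a basis consisting of the $\tH_\lambda$ with $\lambda\vdash n$ and the $wv_{\mu,c}$ with $\mu\vdash n-1$. By \eqref{eq:Deltaw}, these are eigenvectors of $\widehat\Delta$, with eigenvalues $B_\lambda$ and $B_{\mu+c}$. Let $V_\lambda$ be the eigenspace for $B_\lambda$. This gives (i) and (iii). The space $V_\lambda$ is stable under $L$. Its dimension is one more than the number of removable cells of $\lambda$, so it equals the number of addable cells.

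For an addable cell $c$ and $v\in V_\lambda$, let $\phi_c(v)$ be the coefficient of $\tH_{\lambda+c}$ in $\pi Lwv$. The identity $\Delta\pi Lw=\pi Lw(\widehat\Delta+L)$ gives $\phi_c\circ L=\chi(c)\phi_c$. Moreover $\phi_c\neq0$, because
\[
\phi_c(\tH_\lambda)=[\tH_{\lambda+c}]\,D_1\tH_\lambda=-\chi(c)\,[\tH_{\lambda+c}]\,e_1\tH_\lambda .
\]
So $L$ has the $\dim V_\lambda$ distinct eigenvalues $\chi(c)$ on $V_\lambda$, which proves (ii).
\end{proof}

\subsection{Conjugation and multiplication operators}

\begin{prop}\label{prop:conj}
For all weights $G,F_1,\dots,F_\ell$,
\[
\Pi_G\,\mcQ[F_1,\dots,F_\ell]=\mcQ[GF_1,\dots,GF_\ell]\,\Pi_G .
\]
In particular, $\Pi_GD_\ell=\A_G^{(\ell)}\Pi_G$.
\end{prop}

\begin{proof}
Let $\widehat\Pi_G$ act on $\KK\otimes V_\lambda$ by the scalar $G(\lambda)$. By Proposition~\ref{prop:spectrum}, it extends $\Pi_G$, commutes with every function of $L$, and satisfies $\Pi_G\pi=\pi\widehat\Pi_G$ and $\widehat\Pi_Gw=wG(L)\widehat\Pi_G$. Moving it from left to right through the product gives the first claim. The second follows from $\mcQ[1,\dots,1]=D_\ell$.
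\end{proof}

The definition of $D(x)$ gives a factorization $L=\sK\sP\sT$, where, for $f\in\Lambda$,
\begin{equation}\label{eq:KPT}
\begin{gathered}
\sK(w^kf)=\kappa^kw^kf,\qquad \sT(w^kf)=w^kf[X+Mw],\\
\sP(w^kf)=\sum_{r=0}^kw^{k-r}h_r[-X]f.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:mult}
For every weight $G$ and every $\ell\geq1$,
\[
\Pi_G\circ h_\ell[-X]=\mcQ[G,\dots,G,G/\hbar]\,\Pi_G,\qquad
\Pi_G\circ(-p_\ell[X])=\B_G^{(\ell)}\Pi_G ,
\]
where symmetric functions act by multiplication.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:conj} we may take $G=1$. The operator $\sT$ commutes with $w$, we have $\pi\sK=\pi$, and $\sP^{-1}$ is obtained from $\sP$ by replacing $h_r[-X]$ with $h_r[X]$. For $0\leq j<\ell$ we therefore have, on $\Lambda$,
\[
\kappa^j\,\pi Lw^{\ell-j}L^{-1}w^j=\pi\sP w^{\ell-j}\sP^{-1}w^j=\sum_{r=0}^jh_{\ell-r}[-X]h_r[X].
\]
The case $j=0$ is the first identity. Summing over $j$ gives
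\[
\B_1^{(\ell)}=\sum_{r=0}^{\ell}(\ell-r)h_{\ell-r}[-X]h_r[X]=[x^\ell]\,x\partial_x\log\Omega[-xX]=-p_\ell[X].\qedhere
\]
\end{proof}

\section{Functional equations for the \texorpdfstring{$(q,t)$}{(q,t)}-tau function}\label{sec:eq}

\subsection{Decomposition equations and proof of Theorem~\ref{thm:flows}}

As in \cite[Lemma~3.6]{BBD}, we pass from intertwining relations to equations. The series $\Omega[-XY/M]$ is the reproducing kernel of $\langle\cdot,\cdot\rangle_*$. So for every operator $O$ of degree $\ell$, the operators $O^*(Y)$ and $z^\ell O(X)$ agree on $\Omega[-zXY/M]$. If $\Theta$ has degree $0$ and $\Phi=\Theta(X)\,\Omega[-zXY/M]$, we deduce that
\begin{equation}\label{eq:transfer}
\Theta O=O'\Theta\quad\Longrightarrow\quad O^*(Y)\Phi=z^\ell O'(X)\Phi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
The adjoint of multiplication by $-p_\ell$ is $\ell(1-q^\ell)(1-t^\ell)\,\partial/\partial p_\ell$. So \eqref{eq:flows} follows from \eqref{eq:cauchy}, \eqref{eq:transfer} and Proposition~\ref{prop:mult}. For the exponential formula, write
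\[
\tau_G=\Pi_G(X)\exp\Big(\sum_{\ell\geq1}\frac{z^\ell p_\ell[Y]}{\ell(1-q^\ell)(1-t^\ell)}\,(-p_\ell[X])\Big)\cdot1,
\]
move $\Pi_G$ to the right, and use $\Pi_G1=1$.

If $G$ has invertible values, then the operators $\B_G^{(\ell)}=-\Pi_Gp_\ell\Pi_G^{-1}$ commute. The matrix entries of their commutators are polynomials over $\QQ(q,t)$ in the values of $G$, so they vanish for every $G$.
\end{proof}

\subsection{Uniqueness}

The following statement is proved in Section~\ref{sec:comm}.

\begin{thm}\label{thm:commutant}
Let $S\subseteq\ZZ_{>0}$ have at least two elements and satisfy $\gcd(S)=1$. Let $\Theta$ be a homogeneous operator on $\Lambda$, of any degree in $\ZZ$, which commutes with $D_\ell$ for all $\ell\in S$. Then $\Theta$ is a scalar.
\end{thm}

The same statement then holds for $\KK$-linear operators on $\Lambda^\KK$. Indeed, the $D_\ell$ are defined over $\QQ(q,t)$, so one can apply any $\QQ(q,t)$-linear form on $\KK$ to the matrix entries of $\Theta$. We explain now why this gives the main theorem.

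\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:conj},
\begin{equation}\label{eq:AD}
\A_{G_i}^{(\ell)}=\Pi_{G_i}D_\ell\,\Pi_{G_i}^{-1}\qquad(i=1,2).
\end{equation}
By \eqref{eq:transfer}, every operator $\Theta$ of degree $0$ commuting with $(D_\ell)_{\ell\in S}$ therefore gives a solution
\begin{equation}\label{eq:sol}
\big(\Pi_{G_1}\Theta\,\Pi_{G_2}^{-1}\big)(X)\;\Omega[-zXY/M]
\end{equation}
of $(\mathrm E_\ell)_{\ell\in S}$. It equals $\tau_G$ if and only if $\Theta$ is the identity, and it is normalized if $\Theta1=1$.

(a)$\Rightarrow$(b). Let $\Phi$ be a solution. For $a,e\in\ZZ$ define an operator $\Theta_{a,e}$ of degree $e$ as follows. If $f$ is homogeneous of degree $j$, then $\Theta_{a,e}f$ is the component of degree $j+e$ of
\[
[z^{j+a}]\,\langle\Phi,f[Y]\rangle_*\in\Lambda_X^\KK,
\]
the scalar product being taken in $Y$. Pairing $(\mathrm E_\ell)$ with $f[Y]$ gives $\A_{G_1}^{(\ell)}\Theta_{a,e}=\Theta_{a,e}\A_{G_2}^{(\ell)}$. By \eqref{eq:AD}, the operator $\Pi_{G_1}^{-1}\Theta_{a,e}\Pi_{G_2}$ commutes with $D_\ell$ for all $\ell\in S$. Theorem~\ref{thm:commutant} shows that $\Theta_{a,e}=0$ for $e\neq0$, and that $\Theta_{a,0}=\varphi_a\Pi_G$ for some $\varphi_a\in\KK$. For $a<0$ we have $\Theta_{a,0}1=0$, so $\varphi_a=0$. Hence $\Phi=\big(\sum_{a\geq0}\varphi_az^a\big)\tau_G$.

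(b)$\Rightarrow$(c). A normalized series takes the value $1$ at $X=Y=0$, which forces $\varphi=1$.

(c)$\Rightarrow$(a). Suppose that (a) fails. By \eqref{eq:sol}, it suffices to find an operator $\Theta\neq\mathrm{id}$ of degree $0$ that fixes $1$ and commutes with $(D_\ell)_{\ell\in S}$. If $\gcd(S)>1$, take the projection onto the components whose degree is divisible by $\gcd(S)$. Otherwise $S\subseteq\{1\}$. Consider the elements $D_1^kp_\mu$, where $k\geq0$ and $\mu$ has no part equal to $1$. They form a basis of $\Lambda$, because at $q=1$ they become $(-p_1)^kp_\mu$. Take for $\Theta$ the projection that keeps the basis elements with $\mu=\emptyset$.
\end{proof}

\section{The commutant of the \texorpdfstring{$D$}{D}-operators}\label{sec:comm}

This section proves Theorem~\ref{thm:commutant}. We would like to specialize $q$ and $t$, but the matrix entries of $\Theta$ could have poles of unbounded order. We therefore work with a stronger property, which is expressed by ranks of finite matrices. It is defined in Section~\ref{ssec:dense}, checked for a model family in Section~\ref{ssec:model}, and transferred to the $D_\ell$ in Section~\ref{ssec:degen}.

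\subsection{Preliminaries}\label{ssec:dense}

Let $\pp(n)$ be the number of partitions of $n$. A property holds for \emph{almost all} partitions if it holds for $(1-o(1))\pp(n)$ partitions of $n$. We use two classical results:
\begin{itemize}
\item $\pp(n)\sim\frac1{4\sqrt3\,n}e^{\pi\sqrt{2n/3}}$ \cite{HR}; in particular $\pp(n+j)\sim\pp(n)$ for fixed $j$;
\item almost all partitions of $n$ have $(1+o(1))\frac{\sqrt6}{2\pi}\sqrt n\log n$ parts \cite{EL}.
\end{itemize}

\begin{lem}\label{lem:typical}
Fix $K\geq1$. For almost all partitions, the number of parts $\geq2K$ is at least $K$ times the number of parts $\leq K$.
\end{lem}

\begin{proof}
Let $k=\lfloor\sqrt{n\log n}\rfloor$. For fixed $i$, the number of partitions of $n$ with at least $k$ parts equal to $i$ is $\pp(n-ik)=o(\pp(n))$. So almost all partitions have at most $2Kk=o(\sqrt n\log n)$ parts smaller than $2K$, while their total number of parts is of order $\sqrt n\log n$.
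\end{proof}

Consider symmetric functions over any field of characteristic $0$. Let $\Lambda_{\leq m}$ be the subspace of elements of degree at most $m$, and let $r_m$ be its dimension. Let $\mcX$ be a family of homogeneous operators of positive degree, and let $\langle\mcX\rangle_n$ be the degree $n$ part of the unital algebra $\langle\mcX\rangle$ that they generate. We denote by $\rho_m(n)$ the dimension of the space of restrictions to $\Lambda_{\leq m}$ of elements of $\langle\mcX\rangle_n$. Such a restriction is determined by the images of $r_m$ homogeneous vectors, so $\rho_m(n)\leq(r_m+o(1))\pp(n)$.

\begin{defi}
The family $\mcX$ is \emph{dense} if, for every $m$, we have $\rho_m(n)\sim r_m\,\pp(n)$ as $n\to\infty$.
\end{defi}

Density is preserved under conjugation by a graded automorphism of $\Lambda$. If $\langle\mcX\rangle$ contains a dense family, then $\mcX$ is dense.

\begin{lem}\label{lem:dense}
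\begin{enumerate}
\item[(i)] Suppose that the matrix entries of $\mcX$ in the power-sum basis lie in a ring $A$, and that a homomorphism from $A$ to a field of characteristic $0$ maps $\mcX$ to a dense family. Then $\mcX$ is dense.
\item[(ii)] Suppose that a homogeneous operator $\Theta$ commutes with a dense family. Then $\Theta v$ is a multiple of $v$ for every homogeneous $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The number $\rho_m(n)$ is the rank of a matrix over $A$, whose rows are indexed by the words of degree $n$ in $\mcX$. A specialization cannot increase a rank.

(ii) Suppose that $v$ and $\Theta v$ are linearly independent. Complete them to a homogeneous basis of some $\Lambda_{\leq m}$. For $O\in\langle\mcX\rangle_n$ we have $O(\Theta v)=\Theta(Ov)$, so the restriction of $O$ is determined by the images of $r_m-1$ basis vectors. Thus $\rho_m(n)\leq(r_m-1+o(1))\pp(n)$, a contradiction.
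\end{proof}

\subsection{A dense family}\label{ssec:model}

In this subsection $\Lambda=\QQ[p_1,p_2,\dots]$ and $\partial_i=\partial/\partial p_i$. For $N\geq1$ consider the Virasoro operator
\[
W_N=\frac12\sum_{i=1}^{N-1}p_ip_{N-i}+\sum_{i\geq1}i\,p_{N+i}\partial_i .
\]

\begin{prop}\label{prop:model}
For every $N_0$, the family $\{p_N,W_N:N>N_0\}$ is dense.
\end{prop}

\begin{proof}
Let $\mcW$ be the algebra generated by this family. Fix $m$, and fix $K\geq\max(N_0,m,1)$. Put
\[
R=\QQ[p_N:N>K]\subset\mcW,\qquad R'=\QQ[p_1,\dots,p_K]\supset\Lambda_{\leq m}.
\]
For $N>2K$ we have
\begin{equation}\label{eq:W}
W_N=\omega_N+\sum_{i\geq1}i\,p_{N+i}\partial_i+(\text{an element of }R),
\qquad\omega_N:=\sum_{i=1}^Kp_{N-i}\,p_i ,
\end{equation}
and the coefficients $p_{N-i}$ and $p_{N+i}$ appearing here lie in $R$. Let $v_1,\dots,v_r$ be a homogeneous basis of $\Lambda_{\leq m}$.

\smallskip
\emph{Step 1. For each $j$ there is a homogeneous $O_j\in\mcW$ such that $O_jv_j\in R\setminus\{0\}$ and $O_jv_i=0$ for $i\neq j$.}

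Let $\mcM=\{(Ov_1,\dots,Ov_r):O\in\mcW\}$. Let $\overline\mcM$ be the $R$-module of all $f\in\Lambda^r$ such that $\delta f\in\mcM$ for some nonzero $\delta\in R$. For $\delta\in R$ we have $[W_N,\delta]\in R$ and
\[
\delta^2W_Nf=\delta W_N(\delta f)-[W_N,\delta]\,\delta f .
\]
So $\overline\mcM$ is stable under $W_N$ for $N>2K$. Now let $f\in\overline\mcM\cap(R')^r$. By \eqref{eq:W},
\[
\sum_{i=1}^Kp_{N-i}\cdot(p_if)+\sum_{i=1}^Kp_{N+i}\cdot(i\partial_if)\in\overline\mcM\qquad(N>2K).
\]
Take $2K$ values of $N$ at mutual distances greater than $2K$. The coefficients $p_{N\pm i}$ then form a square matrix of distinct indeterminates, whose determinant is a nonzero element of $R$. By Cramer's rule, $p_if$ and $\partial_if$ lie in $\overline\mcM$ for all $i\leq K$.

Thus $\overline\mcM\cap(R')^r$ is stable under all differential operators in $p_1,\dots,p_K$ with polynomial coefficients. Every linear map from a finite-dimensional subspace of $R'$ to $R'$ is the restriction of such an operator. Since $\overline\mcM$ contains $(v_1,\dots,v_r)$, it contains each vector $(0,\dots,0,1,0,\dots,0)$. This gives an operator with the required values, and a suitable homogeneous component of it can be taken as $O_j$.

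\smallskip
Let $C$ be the subalgebra of $\Lambda$ generated by $R$ and the $\omega_N$ with $N>2K$. Let $C_n$ be its part of degree $n$.

\emph{Step 2. For every nonzero $\delta\in R$ we have $\dim(\mcW_n\delta)\geq\dim C_n$.}

Define the \emph{order} of $p_\lambda$ to be the number of parts of $\lambda$ that are at most $K$. Multiplication by $\omega_N$ raises the order by exactly one. By \eqref{eq:W}, the operator $W_N-\omega_N$ does not raise it. For $f\in R$, the element $fW_{N_1}\cdots W_{N_k}\delta$ therefore equals $f\omega_{N_1}\cdots\omega_{N_k}\delta$ up to terms of order less than $k$. So the associated graded space of $\mcW_n\delta$, for the filtration by order, contains $C_n\delta$.

\smallskip
\emph{Step 3. We have $\dim C_n\sim\pp(n)$.}

Order the monomials $p_\lambda$ of each degree by the lexicographic order on partitions. This order is compatible with multiplication. Let $\nu$ be a partition with exactly $K$ parts, all at least $2K$, and put $N_i=\nu_i-i+K+1>2K$. Then
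\[
\omega_{N_i}=\sum_{j=1}^Kp_{\nu_i-i+j}\;p_{K+1-j}\qquad(1\leq i\leq K).
\]
By Cramer's rule, $\delta_\nu p_k\in C$ for all $k\leq K$, where $\delta_\nu=\det(p_{\nu_i-i+j})_{i,j\leq K}$. This is a Jacobi--Trudi determinant with $p$ in place of $h$. By the unitriangularity of the expansion of $s_\nu$ in the basis $(h_\lambda)$, its smallest monomial is $p_\nu$.

Let $\lambda\vdash n$ have the property of Lemma~\ref{lem:typical}. To each part $k\leq K$ of $\lambda$ we can attach a group $\nu$ of $K$ parts $\geq2K$, the groups being disjoint. Multiply the corresponding elements $\delta_\nu p_k$ together with the power sums of the unused parts, which lie in $R$. The result is an element of $C_n$ with smallest monomial $p_\lambda$. Elements with distinct smallest monomials are linearly independent, so Step 3 follows from Lemma~\ref{lem:typical}.

\smallskip
To conclude, the elements of $\mcW_{n-\deg O_j}O_j$ vanish on $v_i$ for $i\neq j$. Hence
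\[
\rho_m(n)\geq\sum_{j=1}^r\dim\big(\mcW_{n-\deg O_j}\,O_jv_j\big)\geq(r-o(1))\,\pp(n).\qedhere
\]
\end{proof}

\subsection{Degeneration and proof of Theorem~\ref{thm:commutant}}\label{ssec:degen}

\begin{thm}\label{thm:dense}
If $S\subseteq\ZZ_{>0}$ has at least two elements and $\gcd(S)=1$, then $\{D_\ell:\ell\in S\}$ is dense.
\end{thm}

\begin{proof}
The matrix entries of $D_\ell$ lie in $\QQ[q,t]$. By Lemma~\ref{lem:dense}(i) we may work over $\QQ((\epsilon))$, with $q=e^\epsilon$ and $t=e^{-\epsilon}$. For $k\geq1$ set
\[
\mcV_k(x)=\sum_{N\in\ZZ}\mcV_{k,N}x^N
=\exp\Big(\sum_{n\geq1}\frac{q^{kn}-1}np_nx^n\Big)\exp\Big(\sum_{n\geq1}(1-q^{-kn})x^{-n}\partial_n\Big).
\]
The automorphism $p_n\mapsto(1-q^n)p_n$ conjugates $D(x)$ into $\mcV_1(x)$. It thus suffices to find a dense family in the algebra $\mathcal U$ generated by the $\mcV_{1,\ell}$ with $\ell\in S$.

These operators satisfy the well-known quantum torus relations (compare \cite[Section~2]{OP})
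\begin{equation}\label{eq:torus}
[\mcV_{k,m},\mcV_{l,n}]=c_{k,l}\,(q^{-lm}-q^{-kn})\,\mcV_{k+l,m+n},
\qquad c_{k,l}=\frac{(1-q^{-k})(1-q^{-l})}{1-q^{-k-l}} .
\end{equation}
Indeed, let $u=y/x$. The products $\mcV_k(x)\mcV_l(y)$ and $\mcV_l(y)\mcV_k(x)$ equal the same normally ordered product, multiplied by the expansions in $u$ and in $1/u$ of
\[
\frac{(1-u)(1-q^{l-k}u)}{(1-q^lu)(1-q^{-k}u)}=1+c_{k,l}\Big(\frac1{1-q^lu}-\frac1{1-q^{-k}u}\Big).
\]
The two expansions differ by $c_{k,l}\sum_{i\in\ZZ}\big((q^lu)^i-(q^{-k}u)^i\big)$. The normally ordered product equals $\mcV_{k+l}(y)$ at $x=q^ly$, and $\mcV_{k+l}(x)$ at $y=q^kx$. Extracting the coefficient of $x^my^n$ gives \eqref{eq:torus}.

We claim that if $\ell_1,\dots,\ell_k\in S$ are not all equal, then $\mcV_{k,\ell_1+\dots+\ell_k}\in\mathcal U$. By \eqref{eq:torus}, an iterated commutator gives a nonzero multiple of this operator, provided that the $\ell_i$ are ordered so that none equals the average of its predecessors. Let $a<a'$ be the two smallest values among them. List first $a$, then $a'$, then the remaining copies of $a$, and then all other entries in weakly increasing order. Each of the later copies of $a$ is smaller than the average of its predecessors. Every other entry after the first is larger than that average. This proves the claim.

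Now fix $a\neq a'$ in $S$. Since $\gcd(S)=1$, there is an $N_0$ such that $N-a-a'-aa'$ is a sum of elements of $S$ for all $N>N_0$. We can write $aa'$ as a sum of $a'$ copies of $a$, or of $a$ copies of $a'$. By the claim, for each $N>N_0$ there are thus two integers $k\neq k'$ with $\mcV_{k,N},\mcV_{k',N}\in\mathcal U$.

Finally, $q^{kn/2}-q^{-kn/2}=kn\epsilon+O(\epsilon^3)$, so
\[
\mcV_k(q^{-k/2}x)=\exp\Big(k\epsilon\sum_{n\geq1}p_nx^n\Big)\exp\Big(k\epsilon\sum_{n\geq1}nx^{-n}\partial_n\Big)+O(\epsilon^3).
\]
For $N\geq1$ this gives
\[
U_{k,N}:=\frac{q^{-kN/2}}{k\epsilon}\mcV_{k,N}=p_N+k\epsilon W_N+O(\epsilon^2).
\]
For $N>N_0$, the operators $U_{k,N}$ and $(U_{k,N}-U_{k',N})/((k-k')\epsilon)$ belong to $\mathcal U$ and have entries in $\QQ[[\epsilon]]$. At $\epsilon=0$ they become $p_N$ and $W_N$. By Proposition~\ref{prop:model} and Lemma~\ref{lem:dense}(i), they form a dense family.
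\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commutant}]
By Theorem~\ref{thm:dense} and Lemma~\ref{lem:dense}(ii), the operator $\Theta$ acts on the degree $n$ part of $\Lambda$ by a scalar $c_n$. The operator $D_\ell$ is nonzero on that part, since at $q=1$ it is multiplication by $(-1)^\ell e_\ell$. So $c_{n+\ell}=c_n$ for all $n\geq0$ and $\ell\in S$. Every large integer is a sum of elements of $S$, hence the sequence $(c_n)$ is constant.
\end{proof}

\section{Application: positivity of the logarithm}\label{sec:pos}

We keep the notation of Section~\ref{ssec:pos}, with $\KK=\QQ(b,\gamma)[g_0,\dots,g_d]$, and we write $\tau=\tau_G$. As in the Jack case \cite{CD}, the decomposition equations give a recursion for $\log\tau$. We show that it contains no negative sign, and we keep track of the powers of $t$ that it produces.

\subsection{A recursion for the logarithm}

Set $\theta_k=(1+b)[k]_q[k]_s$, so that $(1-q^k)(1-t^k)=-\gamma^2t^k\theta_k$. Introduce variables $\xi_k,\eta_k$ by
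\[
p_k[X]=-\gamma t^k\xi_k,\qquad p_k[Y]=-\gamma\eta_k .
\]
Then \eqref{eq:H} becomes
\[
\log\tau=\sum_{n\geq1}z^n\sum_{\mu,\nu\vdash n}H_{\mu,\nu}\frac{\xi_\mu\eta_\nu}{z_\mu z_\nu},
\]
and $H_{\mu,\nu}=H_{\nu,\mu}$ because $\tau$ is symmetric in $X$ and $Y$. In these variables, the operators of \eqref{eq:KPT} are described by
\begin{equation}\label{eq:xi}
\sum_{r\geq0}h_r[-X]x^r=\exp\Big(\gamma\sum_{k\geq1}\frac{t^k\xi_kx^k}k\Big),
\qquad \sT\colon\xi_k\mapsto\xi_k+\gamma\theta_kw^k .
\end{equation}

The operators $\sK$, $\sP$, $w$ and $\pi$ commute with multiplication by $\tau$, and $\sT$ is an algebra automorphism. Hence
\[
\widetilde L:=\tau^{-1}L\,\tau=\sK\sP\,\mcE\,\sT,
\qquad\text{where}\quad\mcE:=\frac{\tau(z,X+Mw,Y)}{\tau(z,X,Y)}=\exp\big((\sT-1)\log\tau\big)
\]
acts by multiplication. Put $\Gamma=g\big((\widetilde L-1)/\gamma\big)$, so that $\tau^{-1}G(L)\,\tau=\widetilde L\Gamma$. We divide \eqref{eq:flows} by $\gamma t^\ell\tau$ and use $\pi w=0$ to obtain
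\begin{equation}\label{eq:rec}
\ell\,\theta_\ell\frac{\partial\log\tau}{\partial\eta_\ell}
=z^\ell\sum_{i=1}^\ell q^{\ell-i}s^i\;\pi\,\frac{\widetilde L-1}\gamma\,
(w\widetilde L\Gamma)^{i-1}\,w\Gamma\,(w\widetilde L\Gamma)^{\ell-i}\cdot1 .
\end{equation}
Since $\ell\geq1$, the coefficient of $z^n$ on the right depends only on $\mcE$ modulo $z^n$.

\subsection{Positivity}

Let $\mcN=\QQ_{\geq0}[b,\gamma,g_0,\dots,g_d]$. This semiring contains $q$, $s$ and all the $\theta_k$. Since $st=1$, we have $t^a\mcN\subseteq t^{a+1}\mcN$ for all $a\in\ZZ$. Put $\sigma(m)=(d+1)\binom m2$.

We work with series in $z$ whose coefficients are polynomials in $w$, the $\xi_k$ and the $\eta_k$. The \emph{degree} of a monomial is computed with $\deg w=1$, $\deg\xi_k=k$ and $\deg z=\deg\eta_k=0$. For $j\geq-1$, let $\mcC_j$ be the set of series in which every monomial of degree $m$ has its coefficient in $t^{\sigma(m)+jm}\mcN$. For $j=-1$ we also require that no monomial of degree $0$ occurs. Each $\mcC_j$ is closed under sums and under multiplication by $\mcN$, and
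\begin{equation}\label{eq:cones}
\mcC_j\subseteq\mcC_{j+1},\qquad\mcC_0\,\mcC_j\subseteq\mcC_j,\qquad
w\,\mcC_{d+1}\subseteq\mcC_0,\qquad w\,\mcC_d\subseteq t\,\mcC_{-1}.
\end{equation}
For the second inclusion, take a monomial of degree $m'$ from $\mcC_0$ and one of degree $m$ from $\mcC_j$. As $\sigma(m+m')=\sigma(m)+\sigma(m')+(d+1)mm'$, we need $(d+1)mm'+jm'\geq0$. This holds because $m\geq1$ when $j=-1$. The last two inclusions follow from $\sigma(m+1)=\sigma(m)+(d+1)m$.

\begin{lem}\label{lem:cone}
Replace $\mcE$, in the definition of $\widetilde L$, by any series in $1+\gamma\,\mcC_0$. Then the right-hand side of \eqref{eq:rec} lies in $\mcC_0$.
\end{lem}

\begin{proof}
By \eqref{eq:xi}, the operators $\sT$ and $(\sT-1)/\gamma$ preserve the degree and have matrix entries in $\mcN$. So they preserve each $\mcC_j$. Next,
\[
\frac{\sK\sP-1}\gamma\,w^k\xi_\mu
=t^k\,\frac{q^k-s^k}\gamma\,w^k\xi_\mu+\sum_{r=1}^k(qt)^{k-r}\,\frac{h_r[-X]}\gamma\,w^{k-r}\xi_\mu .
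\]
All coefficients on the right lie in $t^k\mcN$, by \eqref{eq:xi} and because $q-s=b\gamma$. The degree is preserved and is at least $k$, so this operator maps $\mcC_j$ to $\mcC_{j+1}$. Now write
\[
\frac{\widetilde L-1}\gamma=\frac{\sK\sP-1}\gamma\,\mcE\,\sT+\frac{\mcE-1}\gamma\,\sT+\frac{\sT-1}\gamma .
\]
By \eqref{eq:cones}, both $(\widetilde L-1)/\gamma$ and $\widetilde L$ map $\mcC_j$ to $\mcC_{j+1}$. Hence $\Gamma$ maps $\mcC_j$ to $\mcC_{j+d}$, and
\[
w\widetilde L\Gamma\,\mcC_0\subseteq\mcC_0,\qquad
w\Gamma\,\mcC_0\subseteq t\,\mcC_{-1},\qquad
w\widetilde L\Gamma\,\mcC_{-1}\subseteq t\,\mcC_{-1}.
\]
It follows that $(w\widetilde L\Gamma)^{i-1}w\Gamma(w\widetilde L\Gamma)^{\ell-i}\cdot1\in t^i\mcC_{-1}$. Applying $\pi(\widetilde L-1)/\gamma$ gives an element of $t^i\mcC_0$, and the factor $s^i$ in \eqref{eq:rec} cancels $t^i$.
\end{proof}

\begin{prop}\label{prop:pos}
If $\mu,\nu\vdash n$ and $k$ is a part of $\mu$ or $\nu$, then $\theta_kH_{\mu,\nu}\in t^{\sigma(n)}\mcN$.
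\end{prop}

\begin{proof}
We use induction on $n$. By \eqref{eq:xi}, each term of $(\sT-1)\xi_\lambda$ has degree $|\lambda|$ and has its coefficient in $\gamma\theta_k\mcN$ for some part $k$ of $\lambda$. By the induction hypothesis, $(\sT-1)\log\tau$ is therefore congruent modulo $z^n$ to an element of $\gamma z\,\mcC_0$. Since $\mcC_0$ is closed under products, $\mcE$ is congruent modulo $z^n$ to an element of $1+\gamma\,\mcC_0$.

Let $\ell$ be a part of $\nu$. The monomial $z^n\xi_\mu\eta_\nu/\eta_\ell$ has degree $n$. Its coefficient on the left of \eqref{eq:rec} is a positive rational multiple of $\theta_\ell H_{\mu,\nu}$. Its coefficient on the right lies in $t^{\sigma(n)}\mcN$ by Lemma~\ref{lem:cone}. This proves the claim for the parts of $\nu$. The symmetry $H_{\mu,\nu}=H_{\nu,\mu}$ gives it for the parts of $\mu$.
\end{proof}

\subsection{Integrality and proof of Theorem~\ref{thm:pos}}

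Let $A=\ZZ[b,\gamma^{\pm1},t,g_0,\dots,g_d]$, where $t=(1+\gamma)^{-1}$.

\begin{prop}\label{prop:int}
If $k$ is a part of $\mu$ or $\nu$, then $\theta_kH_{\mu,\nu}\in A$.
\end{prop}

\begin{proof}
Call a series \emph{integral} if its coefficients in the basis $z^nw^jh_\lambda[X]h_\rho[Y]$ lie in $A$. Integral series form a ring, which is stable under $\sK$, $\sP$, $\sT$ and $\pi$ by \eqref{eq:KPT}. So if $\mcE$ is integral modulo $z^n$, then $\widetilde L$ and $\Gamma$ preserve integrality modulo $z^n$.

By \eqref{eq:cauchy}, we have $\tau(z,X,Y+Mu)=\Pi_G(X)\big(\Omega[-zuX]\,\Omega[-zXY/M]\big)$. The first identity of Proposition~\ref{prop:mult} then gives
\[
\frac{\tau(z,X,Y+Mu)}{\tau(z,X,Y)}=1+\sum_{\ell\geq1}(zu)^\ell\,\pi\widetilde L\,(w\widetilde L\Gamma)^{\ell-1}\,w\Gamma\cdot1 .
\]
The left-hand side is obtained from $\mcE$ by exchanging $X$ and $Y$ and renaming $w$ as $u$. Hence integrality of $\mcE$ modulo $z^n$ implies its integrality modulo $z^{n+1}$. Since $\mcE\equiv1$ modulo $z$, the series $\mcE$ is integral.

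By \eqref{eq:rec}, the series $\theta_\ell\,p_\ell^\perp\log\tau$ is then integral, where $p_\ell^\perp=\ell\,\partial/\partial p_\ell[Y]$. Let $\ell$ be a part of $\nu$, and take the Hall scalar product with $p_\mu[X]\,p_\nu[Y]/p_\ell[Y]$. By \eqref{eq:H}, and since $\gamma$ and $s$ are units of $A$, we get $\theta_\ell H_{\mu,\nu}\in A$. The parts of $\mu$ are handled by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Propositions~\ref{prop:pos} and~\ref{prop:int}, the element $s^{\sigma(n)}\theta_kH_{\mu,\nu}$ lies in $\mcN\cap A$. So it is a polynomial with nonnegative rational coefficients, whose product with some power of $\gamma(1+\gamma)$ has integer coefficients. By Gauss's lemma, its own coefficients are integers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
The functions $\tH_\lambda[(1-s)X]$ and $\tH_\lambda[(t-1)X]$ are scalar multiples of $J_\lambda[X;q,s]$. For $G=1$, both $Z_G$ and $\tau_G(z,(t-1)X,(1-s)Y)$ equal $\Omega\big[zXY\frac{1-s}{1-q}\big]$. These two series therefore agree term by term, and so they agree for every $G$. In other words, $Z_G$ is obtained from $\tau_G$ by the substitution $\xi_k\mapsto[k]_sp_k[X]$, $\eta_k\mapsto[k]_sp_k[Y]$. Thus
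\[
z_\mu z_\nu\big[z^np_\mu[X]p_\nu[Y]\big]\log Z_G=H_{\mu,\nu}\prod_i[\mu_i]_s\prod_j[\nu_j]_s .
\]
The corollary now follows from Theorem~\ref{thm:pos} and the identity $[n]_q=\sum_jq^{\nu_1+\dots+\nu_{j-1}}[\nu_j]_q$.
\end{proof}

\end{document}
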